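\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\DE}{\Delta^{\mathsf{EKL}}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem*{assI}{Assumption $\mathcal{I}$}
\newtheorem*{assHU}{Assumption $\mathcal{HU}$}
\newtheorem{remark}{Remark}

\title{\textbf{A monotone-convergence proof of the expected Kullback--Leibler characterization of score-driven updates}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Score-driven (SD) models move a time-varying parameter along the gradient of the log-likelihood. De Punder, Dimitriadis and Lange showed that small updates lower the expected Kullback--Leibler (EKL) divergence exactly when the mean update and the mean score have a positive inner product. We prove this characterization in a few lines, with no Taylor expansion and no remainder estimate. Adding a quadratic makes the divergence convex, the chord slopes of a convex function are monotone, and monotone convergence gives both implications at once. Only the upper half of the original two-sided Hessian bound is used. The original proof relies on an unstated interchange of expectation and calculus in the parameter. We make such a condition explicit and show that the theorem is false without one. We also remove it under a pointwise Hessian bound that holds for all eleven univariate models in the original paper.
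\end{abstract}

\section{Introduction}

Score-driven (SD) models, due to Creal et al.\ (2013) and Harvey (2013), track a changing parameter by taking one gradient step on the log-likelihood of each new observation. Their use under misspecification is justified by the main theorem of De Punder, Dimitriadis and Lange (2024, Theorem~1; henceforth DDL), which identifies the updates that improve the fit on average. This paper gives a simpler proof of that theorem.

To describe it, let $p_t$ be the true conditional density of $Y_t$, and let $K(\theta)$ be the Kullback--Leibler divergence from $p_t$ to the model density $f(\cdot|\theta)$. An updating rule $\phi$ moves the prediction $\vartheta$ by a random amount $D$ that depends on $Y_t$. Its downscaled version $\phi_\kappa$ moves it by $\kappa D$, and changes the expected Kullback--Leibler (EKL) divergence by
\begin{equation}\label{eq:delta}
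\DE(\phi_\kappa)=\E\big[K(\vartheta+\kappa D)\big]-K(\vartheta),\qquad 0<\kappa\le1 .
\end{equation}
Let $\mu$ be the expected score at $\vartheta$, and suppose that $\E[D]^\top\mu\neq0$. DDL show that \eqref{eq:delta} is negative for all small $\kappa$ if and only if $\E[D]^\top\mu>0$, provided the expected Hessian of $\log f$ lies between $-cI_k$ and $cI_k$. They expand the log-density to second order and estimate the remainder.

We read the Hessian bound differently. Its upper half says that
\begin{equation}\label{eq:W}
W(\theta):=K(\theta)+\tfrac c2\|\theta-\vartheta\|^2
\end{equation}
is convex. The difference quotients of $W$ along $D$ are therefore monotone in $\kappa$, so their limit passes through the expectation. Hence $\DE(\phi_\kappa)/\kappa\to-\E[D]^\top\mu$, and the theorem follows by comparing signs (Theorem~\ref{thm:main}). DDL's second theorem, on bounded updates, is the same statement applied to a ball (Corollary~\ref{cor:local}).

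One hypothesis needs comment. DDL treat the expected Hessian as the curvature of the expected log-likelihood, and their proof makes a corresponding interchange. Their listed assumptions do not justify this step. Section~\ref{sec:counter} gives a model that satisfies all of them and for which both implications fail. No proof can therefore do without some condition of this kind. We state the usual one, that derivatives commute with the expectation, and check that the interchange in DDL's own form serves equally well (Remark~\ref{rem:fubini}). Under a pointwise upper bound on the Hessian, our argument supplies the interchange itself (Theorem~\ref{thm:point}).

\begin{table}[t]
\centering\small
\caption{Three proofs of the EKL characterization.}\label{tab:proofs}
\begin{tabular}{llcc}
\toprule
Proof & Main step & Remainder estimate & Hessian bound\\
\midrule
DDL & expand $\log f$ to second order & yes & two-sided\\
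Descent lemma & expand $K$ to second order & yes & two-sided\\
This paper & monotone convergence & none & upper only\\
\bottomrule
\end{tabular}
\end{table}

\medskip
\textbf{Related literature.} Three strands of work are relevant; see Table~\ref{tab:proofs} and Section~\ref{sec:compare}.

First, guarantees for a single SD step were studied by Blasques et al.\ (2015), Gorgi et al.\ (2024) and Creal et al.\ (2024). The EKL characterization is due to DDL. De Punder (2026) extends the divergence-reduction guarantee to other scoring rules, and Lillo et al.\ (2026) differentiate a related objective in the learning rate under domination conditions.

Second, in stochastic optimization the alignment condition is essentially the pseudogradient condition of Polyak and Tsypkin (1973). Its standard analysis uses the descent lemma (Nesterov, 2018, Lemma~1.2.3; Bottou et al., 2018, Lemma~4.2), which gives the shortest earlier route to the theorem that we know.

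Third, our tools are classical. Monotonicity of chord slopes is in Rockafellar (1970, Theorem~23.1). Its use for differentiating the expectation of a convex function is standard in stochastic programming (Bertsekas, 1973). Functions that become convex on adding a quadratic are called weakly convex (Vial, 1983). Our contribution is the observation that these tools prove the whole characterization, including the non-concave case.

\medskip
\textbf{Notation.} We write $\|\cdot\|$ for the Euclidean and spectral norms, $I_k$ for the identity matrix and $\preceq$ for the Loewner order. Expectations are under $p_t$. References to results in DDL follow the 2026 revision.

\section{Updates that reduce the EKL divergence}

Section~\ref{sec:prelim} fixes the setting, Section~\ref{sec:main} states the main result, and Section~\ref{sec:ext} gives two extensions. Proofs are in Appendix~\ref{app:proofs}.

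\subsection{Preliminaries}\label{sec:prelim}

Fix a true density $p_t$ and a prediction $\vartheta\equiv\vartheta_{t|t-1}\in\Theta\subseteq\R^k$. Statements about a class of true densities follow by applying our results to each member and each prediction. Densities are taken with respect to a common $\sigma$-finite measure, and $X_t,Y_t$ are independent draws from $p_t$. Let $s(x,\theta)$ and $H(x,\theta)$ be the gradient and Hessian of $\log f(x|\theta)$ in $\theta$. For a measurable updating rule $\phi$, put
\[
K(\theta):=\E\Big[\log\frac{p_t(X_t)}{f(X_t|\theta)}\Big],\qquad
D:=\phi(Y_t,\vartheta)-\vartheta,\qquad
\mu:=\E[s(X_t,\vartheta)].
\]
The EKL divergence after updating is $\E[K(\vartheta+D)]$, so \eqref{eq:delta} is DDL's EKL difference. An SD update has $D=A\,s(Y_t,\vartheta)$ for a positive definite matrix $A$, into which we absorb any scaling.

\begin{assumption}\label{ass:basic}
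(i) $\Theta$ is open and convex, and $\vartheta+D\in\Theta$ almost surely.
(ii) For every $x$, $\log f(x|\cdot)$ is twice continuously differentiable.
(iii) $\E[s(X_t,\theta)]$ is finite for every $\theta\in\Theta$, and $\E\|D\|^2<\infty$.
(iv) $K$ is finite on $\Theta$, and $\E[K(\vartheta+D)]<\infty$.
\end{assumption}

Parts (i)--(iii) are DDL's Assumption~1. Part (iv) is their standing requirement that the EKL divergences be finite.

\subsection{Main result: Convexity gives both implications}\label{sec:main}

We use an \emph{interchange} condition and an \emph{upper} bound on the expected Hessian.

\begin{assI}
$K$ is twice differentiable on $\Theta$, with $\nabla K(\theta)=-\E[s(X_t,\theta)]$ and $\nabla^2K(\theta)=-\E[H(X_t,\theta)]$.
\end{assI}

\begin{assHU}
There is a constant $c\in[0,\infty)$ such that $\E[H(X_t,\theta)]\preceq cI_k$ for all $\theta\in\Theta$.
\end{assHU}

DDL's Assumption $\mathcal{HB}$ is $\sup_{\theta\in\Theta}\|\E[H(X_t,\theta)]\|\le c$, which implies $\mathcal{HU}$.

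\begin{theorem}\label{thm:main}
Under Assumptions~\ref{ass:basic}, $\mathcal I$ and $\mathcal{HU}$,
\begin{equation}\label{eq:limit}
\lim_{\kappa\downarrow0}\ \DE(\phi_\kappa)/\kappa=-\E[D]^\top\mu .
\end{equation}
Consequently, if $\E[D]^\top\mu\ne0$, then
\begin{equation}\label{eq:equiv}
\E[D]^\top\mu>0\iff\text{for some }\bar\kappa>0,\ \ \DE(\phi_\kappa)<0\text{ for all }\kappa\in(0,\bar\kappa].
\end{equation}
\end{theorem}

For an SD update, $\E[D]^\top\mu=\mu^\top A\mu$. Small SD steps thus lower the EKL divergence whenever $\mu\neq0$.

The proof applies monotone convergence to the chord slopes of the function $W$ in \eqref{eq:W}. It uses Assumptions $\mathcal I$ and $\mathcal{HU}$ only through the following property:
\begin{equation}\tag{C}\label{eq:C}
W\text{ is convex, and its derivative at }\vartheta\text{ in each direction }h\text{ is }-h^\top\mu .
\end{equation}

\begin{remark}\label{rem:fubini}\normalfont
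DDL's interchange occurs in the first inequality of their display (A.1). There the expectation over $X_t$ is moved inside the integral $\int_0^1(1-u)H(X_t,\theta+uh)\dd u$. Since the rule and the prediction are arbitrary, this is done on every segment in $\Theta$. Granting that step in place of Assumption~$\mathcal I$, their bound under $\mathcal{HB}$ reads
\[
\big|K(\theta+h)-K(\theta)+h^\top\E[s(X_t,\theta)]\big|\le\tfrac c2\|h\|^2 .
\]
Then $\nabla K(\theta)=-\E[s(X_t,\theta)]$ and $W(\theta+h)\ge W(\theta)+h^\top\nabla W(\theta)$, so \eqref{eq:C} holds. Our proof therefore covers every model for which the original argument is valid. This remark is not used below.
\end{remark}

\subsection{Extension to local and pointwise Hessian bounds}\label{sec:ext}

Restricting Theorem~\ref{thm:main} to a ball recovers DDL's Theorem~2, again with only an upper bound.

\begin{corollary}\label{cor:local}
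Let Assumptions~\ref{ass:basic} and $\mathcal I$ hold. Suppose that $D$ is bounded and that the inequality in $\mathcal{HU}$ holds on a ball around $\vartheta$. Then the conclusions of Theorem~\ref{thm:main} hold.
\end{corollary}

If the upper bound holds before taking expectations, no interchange has to be assumed. (DDL use a bound of this type for a different purpose, in their treatment of implicit updates.)

\begin{theorem}\label{thm:point}
Let Assumption~\ref{ass:basic} hold. Suppose that $H(x,\theta)\preceq\gamma(x)I_k$ for all $x$ and $\theta$, where $\gamma\ge0$ and $\E[\gamma(X_t)]<\infty$. Then the conclusions of Theorem~\ref{thm:main} hold. If $\gamma=0$, the condition $\E\|D\|^2<\infty$ can be weakened to $\E\|D\|<\infty$, and \eqref{eq:equiv} is also true when $\E[D]^\top\mu=0$.
\end{theorem}

\section{Comparison to related proofs}\label{sec:compare}

DDL expand $\log f(x|\cdot)$ around $\vartheta$ with an integral remainder and a random endpoint. They average over both draws, factor the linear term by independence, and bound the remainder through a chain of norm inequalities. For bounded updates they repeat the estimate on a ball.

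Their argument can be shortened by averaging over $X_t$ first. Under $\mathcal I$ and $\mathcal{HB}$, the descent lemma gives
\[
-\tfrac c2\|h\|^2\le K(\vartheta+h)-K(\vartheta)+h^\top\mu\le\tfrac c2\|h\|^2,
\]
and one takes $h=\kappa D$. This is still a second-order remainder estimate, and it needs both halves of $\mathcal{HB}$. The right inequality, which comes from the lower Hessian bound, gives sufficiency in \eqref{eq:equiv}. The left one gives necessity.

Our proof has no remainder to control and no dominating function to construct. One convexity statement gives both directions. In particular, it gives sufficiency without the lower Hessian bound, in models where the right inequality above fails for every $c$. What it does not give is a numerical value of $\bar\kappa$. For the explicit learning-rate bounds of DDL's Theorem~3, the second-order estimate remains the appropriate tool.

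\section{Examples}\label{sec:examples}

Section~\ref{sec:eleven} applies Theorem~\ref{thm:point} to standard models. Section~\ref{sec:counter} shows why Theorem~\ref{thm:main} needs an interchange condition.

\subsection{Univariate models without clipping}\label{sec:eleven}

DDL's Table~2 lists eleven univariate models. Six of them violate $\mathcal{HB}$, and for these DDL clip the score. In all eleven, however, the Hessian is bounded above by a constant (Appendix~\ref{app:examples}). Theorem~\ref{thm:point} therefore covers the unclipped update in each model whenever Assumption~\ref{ass:basic} holds.

Take the Gaussian volatility model $\mathcal N(0,e^\theta)$, and suppose that $v:=\E[Y_t^2]$ and $K(\vartheta)$ are finite. Then $H\le0$, and with learning rate $\alpha>0$,
\[
K(\theta)=\text{const}+\tfrac12(\theta+ve^{-\theta}),\qquad D=\tfrac\alpha2\big(Y_t^2e^{-\vartheta}-1\big)\ge-\tfrac\alpha2 .
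\]
Thus $D$ and $K(\vartheta+D)$ are integrable, and $\mu=\frac12(ve^{-\vartheta}-1)$. By Theorem~\ref{thm:point}, small SD steps lower the EKL divergence if and only if $e^\vartheta\ne v$. The guarantee in DDL requires clipping and a finite fourth moment.

The finiteness in Assumption~\ref{ass:basic}(iv) cannot be dropped. In the Poisson model with mean $e^\theta$, we have $K(\theta)=\text{const}+e^\theta-\theta\,\E[Y_t]$ and $D=\alpha(Y_t-e^\vartheta)$. If $Y_t$ has finite variance but no exponential moment, then $\DE(\phi_\kappa)=\infty$ for every $\kappa>0$.

\subsection{A model in which the interchange fails}\label{sec:counter}

We adapt a textbook counterexample to differentiation under the integral sign (see, e.g., Conrad, n.d.). Let the outcome space be $(-1,0)\cup(0,1)$, let $\Theta=\R$, and let $p_t$ be uniform on $(0,1)$. For $x\in(0,1)$, define
\[
\log f(x|\theta):=-3+\sin\theta-\frac{4x\theta^3}{(x^2+\theta^2)^2},\qquad f(-x|\theta):=1-f(x|\theta).
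\]
The fraction is smaller than $2$ in absolute value, so $0<f(x|\theta)<1$. Hence $f(\cdot|\theta)$ is a positive density, and $\log f(x|\cdot)$ is smooth for every $x$. Direct integration gives
\[
K(\theta)=3-\sin\theta+\frac{2\theta}{1+\theta^2},
\]
which is bounded and has a bounded second derivative.

For $\theta\ne0$, the first two $\theta$-derivatives of $\log f$ are bounded on $(0,1)$, locally uniformly in $\theta$. So $\E[H(X_t,\theta)]=-K''(\theta)$ at these points. At $\theta=0$, we have $s(x,0)=1$ and $H(x,0)=0$ for all $x\in(0,1)$. It follows that $\mathcal{HB}$ holds, and that Assumption~\ref{ass:basic} holds at every prediction for the two rules $D=\pm s(Y_t,\vartheta)$.

Now take $\vartheta=0$, so that $\mu=1$. The SD rule has $D=1$ and $\E[D]\mu=1$, yet
\[
\DE(\phi_\kappa)=\frac{2\kappa}{1+\kappa^2}-\sin\kappa\ \ge\ \kappa-\sin\kappa\ >\ 0,\qquad 0<\kappa\le1 .
\]
The opposite rule has $\E[D]\mu=-1$. Because $K-3$ is odd, it lowers the divergence for every $\kappa\in(0,1]$. Both implications in \eqref{eq:equiv} fail. The cause is that $K'(0)=1$, whereas Assumption~$\mathcal I$ would require $K'(0)=-\mu=-1$.

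\section{Conclusion}

The EKL characterization of SD updates follows from the monotonicity of chord slopes. The resulting proof needs no expansion, uses half of the original Hessian bound, and contains the case of bounded updates. The interchange on which the theorem depends cannot be omitted in general, but for the standard univariate models the same argument provides it.

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Bertsekas, D.~P. (1973). Stochastic optimization problems with nondifferentiable cost functionals. \emph{Journal of Optimization Theory and Applications} 12(2), 218--231.

Blasques, F., S.~J. Koopman, and A. Lucas (2015). Information-theoretic optimality of observation-driven time series models for continuous responses. \emph{Biometrika} 102(2), 325--343.

Bottou, L., F.~E. Curtis, and J. Nocedal (2018). Optimization methods for large-scale machine learning. \emph{SIAM Review} 60(2), 223--311.

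Conrad, K. (n.d.). Differentiating under the integral sign. Expository notes, University of Connecticut.

Creal, D., S.~J. Koopman, and A. Lucas (2013). Generalized autoregressive score models with applications. \emph{Journal of Applied Econometrics} 28(5), 777--795.

Creal, D., S.~J. Koopman, A. Lucas, and M. Zamojski (2024). Observation-driven filtering of time-varying parameters using moment conditions. \emph{Journal of Econometrics} 238(2), 105635.

De Punder, R. (2026). Proper and robust autoregressive derivative adaptive models. Tinbergen Institute Discussion Paper 2026-022.

De Punder, R., T. Dimitriadis, and R.-J. Lange (2024, revised 2026). Expected Kullback-Leibler-based characterizations of score-driven updates. arXiv:2408.02391.

Gorgi, P., C.~S. Lauria, and A. Luati (2024). On the optimality of score-driven models. \emph{Biometrika} 111(3), 865--880.

Harvey, A.~C. (2013). \emph{Dynamic Models for Volatility and Heavy Tails}. Cambridge University Press.

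Lillo, F., G. Livieri, and G. Palmari (2026). Online learning of scale parameters in score-driven filters. arXiv:2608.09218.

Nesterov, Y. (2018). \emph{Lectures on Convex Optimization}. Springer.

Polyak, B.~T. and Ya.~Z. Tsypkin (1973). Pseudogradient adaptation and training algorithms. \emph{Automation and Remote Control} 34, 377--397.

Rockafellar, R.~T. (1970). \emph{Convex Analysis}. Princeton University Press.

Vial, J.-P. (1983). Strong and weak convexity of sets and functions. \emph{Mathematics of Operations Research} 8(2), 231--259.
\par}

\appendix
\section{Proofs}\label{app:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $W(\theta)=K(\theta)+\frac c2\|\theta-\vartheta\|^2$. Assumptions $\mathcal I$ and $\mathcal{HU}$ give $\nabla W(\vartheta)=-\mu$ and $\nabla^2W(\theta)=cI_k-\E[H(X_t,\theta)]\succeq0$, so $W$ is convex. As $\kappa$ decreases from $1$ to $0$, the chord slopes
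\[
Q_\kappa:=\frac{W(\vartheta+\kappa D)-W(\vartheta)}{\kappa}
\]
therefore decrease from $Q_1$ to $-D^\top\mu$. Both ends are integrable by Assumption~\ref{ass:basic}(iii)--(iv). Monotone convergence, applied to $Q_1-Q_\kappa\ge0$, yields
\[
\frac{\DE(\phi_\kappa)}{\kappa}+\frac{c\kappa}{2}\,\E\|D\|^2=\E[Q_\kappa]\ \longrightarrow\ -\E[D]^\top\mu ,
\]
which is \eqref{eq:limit}. If this limit is nonzero, $\DE(\phi_\kappa)$ shares its sign for all small $\kappa$, which is \eqref{eq:equiv}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:local}]
Let $B\subseteq\Theta$ be an open ball around $\vartheta$ on which the bound holds. Choose $\kappa_0\in(0,1]$ so that $\vartheta+\kappa_0D$ stays in a compact subset of $B$. The continuous function $K$ is bounded on that subset, so Theorem~\ref{thm:main} applies with $B$ in place of $\Theta$ and $\kappa_0D$ in place of $D$. Dividing its limit by $\kappa_0$ gives \eqref{eq:limit}, and hence \eqref{eq:equiv}.
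\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:point}]
Put $c:=\E[\gamma(X_t)]$ and
\[
w(x,\theta):=\log\frac{p_t(x)}{f(x|\theta)}+\frac{\gamma(x)}2\|\theta-\vartheta\|^2 .
\]
This function is convex in $\theta$. For each $\theta$, the variable $w(X_t,\theta)$ is integrable with mean $W(\theta)$, so $W$ is convex. For $\vartheta+h\in\Theta$, the chord slopes $[w(X_t,\vartheta+\kappa h)-w(X_t,\vartheta)]/\kappa$ are integrable and decrease to $-h^\top s(X_t,\vartheta)$ as $\kappa\downarrow0$. By monotone convergence, the derivative of $W$ at $\vartheta$ in direction $h$ is $-h^\top\mu$. Thus \eqref{eq:C} holds, and the proof of Theorem~\ref{thm:main} applies from its third sentence on.

If $\gamma=0$, the quadratic term is absent, so that proof needs only $\E\|D\|<\infty$. Moreover, $\DE(\phi_\kappa)/\kappa=\E[Q_\kappa]\ge-\E[D]^\top\mu$. When $\E[D]^\top\mu=0$, both sides of \eqref{eq:equiv} are therefore false.
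\end{proof}

\section{Hessian bounds for the models in Section~\ref{sec:eleven}}\label{app:examples}

The densities and Hessians are listed in DDL's Appendix~B. Eight of the Hessians are nonpositive by inspection: those of the Poisson, negative binomial, exponential, gamma and Weibull models, of both volatility models, and of the Gaussian level model.

In the Student's $t$ level model, with $z=(y-\theta)^2/(\nu\sigma^2)\ge0$,
\[
H(y,\theta)=\frac{\nu+1}{\nu\sigma^2}\cdot\frac{z-1}{(1+z)^2}\le\frac{\nu+1}{8\nu\sigma^2},
\]
because $(1+z)^2-8(z-1)=(z-3)^2$.

In the two dependence models, the correlation is $\rho=\tanh(\theta/2)$. Put
\[
q:=\frac{y_1^2+y_2^2-2\rho y_1y_2}{1-\rho^2}=\tfrac14\Big[(y_1+y_2)^2(1+e^{-\theta})+(y_1-y_2)^2(1+e^{\theta})\Big].
\]
Up to constants, the log-densities are $\log\cosh(\theta/2)-q/2$ and $\log\cosh(\theta/2)-\frac{\nu+2}2\log(\nu-2+q)$, where $\nu>2$. Both $q$ and $\nu-2+q$ are nonnegative combinations of $1$, $e^\theta$ and $e^{-\theta}$. The first is thus convex and the second log-convex. The second derivative of $\log\cosh(\theta/2)$ is at most $1/4$, so $H\le1/4$ in both models.

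\end{document}
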